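\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm, right=2.5cm, top=2cm, bottom=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{\textsc{Theorem}}
\newtheorem*{theoreme}{\textsc{Theorem}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dr}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
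\newcommand{\derlog}[1]{\mathrm{Der}^{#1}(-\log X)}
\newcommand{\jac}{\mathcal{J}_{X/C}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\coef}{\operatorname{coef}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Freeness of $\delta$-constant strata and a Saito criterion in any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K.~Saito showed that the discriminant of a versal deformation of an isolated hypersurface singularity is a free divisor. We prove an analogue of this theorem in arbitrary codimension: the $\delta$-constant stratum of every reduced plane curve singularity is free in the sense of Granger, Schulze and Pol. More precisely, its Jacobian ideal and its module of multi-residues are both isomorphic to the ring of its normalization. It follows that one Nash modification resolves the stratum. For the curves $x^q=y^p$ with $p,q$ coprime, we also obtain the Betti numbers of these modules. The proof rests on a spanning property of Pl\"ucker coordinates under infinitesimal changes of variable with poles. Our second main result extends Saito's determinantal criterion to any codimension. We deduce that the singular loci of discriminants and of irreducible Coxeter arrangements are free, and that the union of the flats of any given dimension of a braid arrangement is free. In contrast, the singular locus of a free arrangement need not be free.
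\end{abstract}

\maketitle

\section{Introduction}

A reduced hypersurface is a \emph{free divisor} if the vector fields tangent to it form a free module. Two results of K.~Saito in \cite{Sai80} are at the origin of the subject. The first one is that the discriminant in the base of a versal deformation of an isolated hypersurface singularity is free. The second one is a criterion which reduces the proof of freeness to the computation of a determinant.

Freeness was extended to complete intersections by M.~Granger and M.~Schulze in \cite{GS}, and to all reduced equidimensional subspaces by D.~Pol in \cite{Pol}. A subspace $X$ of codimension $k$ is \emph{free} if the module $\derlog{k}$ of multi-logarithmic $k$-vector fields has the smallest possible projective dimension, namely $k-1$. This amounts to the Cohen-Macaulay property of $\jac$, the restriction to $X$ of the Jacobian ideal of a reduced complete intersection $C\supseteq X$ of the same dimension. The main theorem of \cite{Pol} gives an equivalent condition on multi-logarithmic forms (see also \cite{ST}).

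The families known to be free in higher codimension are of an elementary nature. They are curves and unions of coordinate subspaces (\cite{Pol}), generic subspace arrangements with few components, and products of free singularities (\cite{EP}). In this paper we give counterparts in any codimension of the two results of Saito.

\medskip

The discriminant is the closure of the set of fibres with one node. In the base of a versal deformation of a plane curve singularity with delta invariant $\delta$, the closure of the set of fibres with $\delta$ nodes is the \emph{$\delta$-constant stratum}. It has codimension $\delta$, it is in general not normal, and it is the local model for Severi varieties. Our first main result is the following (see theorem~\ref{main} and corollary~\ref{cor:conseq}).

\begin{theoreme}
Let $X$ be the $\delta$-constant stratum in a versal deformation of a reduced plane curve singularity, and let $\wt{X}$ be its normalization.
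\begin{itemize}
\item The subspace $X$ is free.
\item The ideal $\jac$ and the module of multi-residues $\mc{R}_X$ are both isomorphic to $\co_{\wt{X}}$.
\item The Nash modification of $X$ is $\wt{X}$, and hence it is smooth.
\end{itemize}
\end{theoreme}

There is no assumption on the number of branches, and no quasi-homogeneity is required.

The smoothness of $\wt{X}$ and the description of the limits of tangent spaces of $X$ go back to B.~Teissier \cite{Tei80} and to S.~Diaz and J.~Harris \cite{DH}. The multiplicity of $X$ is studied in \cite{FGS}, and equations for $X$ are derived from the Saito matrix of the discriminant in \cite{CMS}. It is implicit in this work that the Pl\"ucker coordinates of the tangent spaces of $X$ extend to $\wt{X}$, so that $\jac$ embeds in $\co_{\wt{X}}$. What we prove is that these coordinates \emph{generate} $\co_{\wt{X}}$ as a module. For the discriminant, the corresponding statement is just the definition of versality (see \cite{Tei77}). For the $\delta$-constant stratum, it says that a family of determinants spans the whole Artinian algebra of the fibre of $\wt{X}\to X$, and not only its cotangent space.

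\smallskip

Our second main result reduces to Saito's criterion when $k=1$ (see theorem~\ref{criterion}).

\begin{theoreme}
Let $X$ be a reduced subspace of pure dimension $n$ and codimension $k$, and let $\theta_0,\ldots,\theta_n$ be vector fields tangent to $X$. The maximal minors of their coefficient matrix generate the ideal of $X$ if and only if $\derlog{k}=\sum_i\theta_i\wedge\Theta^{k-1}_S$. In this case $X$ is free.
\end{theoreme}

The generalizations of Saito's criterion in \cite{FJV} and \cite{Pike} concern modules of ordinary vector fields, and do not address this notion of freeness.

It is asked in the introduction of \cite{Pol} for which hyperplane arrangements the union of the flats of a given rank is free, as it is for the Boolean arrangement. We show that this holds in every rank for the arrangements of types $A$, $B$ and $G(r,1,\ell)$, and in rank two for all irreducible Coxeter arrangements. It fails for a free arrangement of seven hyperplanes. We also show that the singular locus of the discriminant of an isolated hypersurface singularity of any dimension is free.

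\medskip

The paper is organized as follows.

In section~\ref{sec:fields}, we use residues on the fibres to describe the multi-logarithmic vector fields of the $\delta$-constant stratum as the kernel of a map $\gamma$ with values in $\co_{\wt{X}}$.

Section~\ref{sec:main} contains the proof that $\gamma$ is surjective. Over the fibre of $\wt{X}\to X$ the curve is constant, and its normalization moves by a change of variable $t\mapsto t+\sum a_jt^{-j}$ with nilpotent coefficients. The values of $\gamma$ are then identified with the coefficients of the exponential of a quadratic polynomial in power sums, and we conclude by an argument on degrees.

In section~\ref{sec:criterion}, we prove the criterion and give its applications.

\section{Multi-logarithmic vector fields along the $\delta$-constant stratum}
\label{sec:fields}

\subsection{Equidimensional subspaces}

\begin{notation}
We set $S=(\C^m,0)$, with local ring $(\co_S,\m_S)$. We write $\Omega^k_S$ for the module of holomorphic $k$-forms, $\Theta_S$ for the module of vector fields, and $\Theta^k_S=\bigwedge^k\Theta_S$. In this subsection $X\subseteq S$ is reduced of pure codimension $k\geqslant1$, with ideal $\mc{I}_X$, and $C\supseteq X$ is a reduced complete intersection of codimension $k$.
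\end{notation}

\begin{definition}[\cite{Pol}, \cite{ST}]
The module of \emph{multi-logarithmic $k$-vector fields} is
$$\derlog{k}=\{\theta\in\Theta^k_S\ ;\ \theta(\dd h_1\wedge\dots\wedge\dd h_k)\in\mc{I}_X\text{ for all }h_1,\ldots,h_k\in\mc{I}_X\}.$$
The subspace $X$ is \emph{free} if this module has projective dimension $k-1$.
\end{definition}

We need the following facts. We refer to \cite{Pol} for the module of multi-logarithmic forms $\Omega^k(\log X/C)$ and for its module of multi-residues $\mc{R}_X$, which only appear in our corollaries.

\begin{theorem}[{\cite[Propositions 3.9, 3.13, 4.2 and Theorem 4.4]{Pol}}]
\label{pol}
There are isomorphisms $\jac\simeq\Theta^k_S/\derlog{k}$ and $\mc{R}_X\simeq\mathrm{Hom}_{\co_C}(\jac,\co_C)$. The subspace $X$ is free if and only if $\jac$ is a Cohen-Macaulay module, and if and only if $\Omega^k(\log X/C)$ has projective dimension $k-1$.
\end{theorem}

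\begin{remark}
\label{rem:generic}
Let $N^*_sX$ be the conormal space of $X$ at a smooth point $s$. Since $X$ is reduced, a $k$-vector field is multi-logarithmic if and only if it vanishes on the line $\bigwedge^kN^*_sX$ for $s$ in a dense set of smooth points. In particular, contraction with a volume form identifies $\jac$ with the quotient of $\Omega^{m-k}_S$ by the forms whose restriction to the smooth part of $X$ is zero.
\end{remark}

\subsection{Deformations of the normalization}

\begin{notation}
\label{nota:curve}
Let $\Gamma\subseteq(\C^2,0)$ be a singular reduced curve with equation $f$ and with $r$ branches. Its normalization $\wt{\Gamma}\to\Gamma$ is given by two elements $x_0,y_0$ of $\co_{\wt{\Gamma}}=\C\{t\}^r$, and $\delta=\dim_\C\co_{\wt{\Gamma}}/\co_\Gamma$. A prime denotes the derivative with respect to $t$. We choose the coordinates so that $x$ is not constant on any branch. Then $x_0'$ and $f_y(x_0,y_0)$ are non zero on each branch.

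Let $\varphi_1,\ldots,\varphi_m$ induce a basis of $\C\{x,y\}/(f,f_x,f_y)$. The semiuniversal deformation of $\Gamma$ is defined over $S=(\C^m,0)$ by $F=f+\sum s_j\varphi_j$. We denote its fibres by $\Gamma_s$.

Until the end of section~\ref{sec:main}, $X\subseteq S$ is the $\delta$-constant stratum. It is the reduced germ of the set of points $s$ for which the delta invariants of the singular points of $\Gamma_s$ add up to $\delta$.
\end{notation}

\begin{theorem}[\cite{Tei80}, \cite{DH}, {\cite[Theorem II.2.59]{GLS}}; see also {\cite[\S 3]{Gre}}]
\label{teissier}
There exist a smooth germ $T$, a finite map $\nu:T\to S$ and elements $x_T,y_T\in\co_T\{t\}^r$ which lift $x_0,y_0$, with the following properties.
\begin{enumerate}
\item The map $\nu$ is the normalization of $X$. The codimension of $X$ is $\delta$, and for $s$ in a dense open subset of $X$ the singularities of $\Gamma_s$ are exactly $\delta$ nodes.
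\item For every $u\in T$, the pair $(x_T,y_T)$ specializes to the normalization of $\Gamma_{\nu(u)}$.
\item This family is the semiuniversal deformation of the map $\wt{\Gamma}\to\Gamma$. In particular, a non zero tangent vector to $T$ at $0$ induces a non trivial first order deformation of this map.
\end{enumerate}
\end{theorem}

\begin{notation}
We fix $\lambda_1,\ldots,\lambda_\delta\in\C[t]^r$ which induce a basis of $\co_{\wt{\Gamma}}/\co_\Gamma$.
\end{notation}

\begin{remark}
\label{rem:basis}
The cokernel of $\co_T\{x,y\}\to\co_T\{t\}^r$ is finite over $\co_T\{x,y\}$, and its fibre at $0\in T$ is $\co_{\wt{\Gamma}}/\co_\Gamma$. By the preparation theorem, it is generated over $\co_T$ by $\lambda_1,\ldots,\lambda_\delta$. By coherence, these elements span $\bigoplus_{p}\wt{\co}_{\Gamma_s,p}/\co_{\Gamma_s,p}$ for $s=\nu(u)$ and every $u$ close to $0$.
\end{remark}

\subsection{Residues on the fibres}

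For $\theta\in\Theta_S$ and $\lambda\in\C[t]^r$, we set
\begin{equation}
\label{eq:pairing}
\kappa_\lambda(\theta)=\frac{1}{2\pi\sqrt{-1}}\sum_{\text{branches}}\oint_{|t|=\varepsilon}\lambda\cdot\frac{\theta(F)}{F_y}\big(x_T,y_T,\nu(u)\big)\cdot x_T'\,\dd t.
\end{equation}
Here $\varepsilon>0$ is small and fixed, and $u$ is close enough to $0$ for the denominator not to vanish on the circles. Then $\kappa_\lambda(\theta)\in\co_T$, and $\kappa_\lambda$ is $\co_S$-linear. We obtain an $\co_S$-linear map
$$\gamma:\Theta^\delta_S\to\co_T,\qquad\gamma(\theta_1\wedge\dots\wedge\theta_\delta)=\det\big(\kappa_{\lambda_a}(\theta_b)\big)_{1\leqslant a,b\leqslant\delta}.$$

\begin{proposition}
\label{kernel}
The kernel of $\gamma$ is $\derlog{\delta}$.
\end{proposition}

\begin{proof}
Let $u\in T$ be general, so that $X$ is smooth at $s=\nu(u)$ and $\Gamma_s$ has $\delta$ nodes $p_1,\ldots,p_\delta$. Let $e_j$ be the linear form $\theta\mapsto\theta(F)(p_j,s)$ on the tangent space of $S$ at $s$.

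The nodes are non degenerate critical points of $F(\cdot,\cdot,s)$, so they move holomorphically with $s\in X$. Differentiating $F(p_j(s),s)=0$ along $X$ shows that $e_j\in N^*_sX$. The forms $e_j$ are linearly independent by openness of versality. They are therefore a basis of $N_s^*X$.

The form $\dd x/F_y=-\dd y/F_x$ is holomorphic on the smooth part of $\Gamma_s$. On the normalization, it has simple poles at the two preimages $p_j^+,p_j^-$ of $p_j$, with opposite residues $c_j,-c_j\neq0$. These points lie inside the circles $|t|=\varepsilon$. By the residue theorem, we have at $u$:
$$\kappa_\lambda=\sum_{j=1}^\delta c_j\big(\lambda(p_j^+)-\lambda(p_j^-)\big)e_j.$$
The matrix $\big(\lambda_a(p_j^+)-\lambda_a(p_j^-)\big)_{a,j}$ is invertible by remark~\ref{rem:basis}. Thus $\gamma$ is given at $u$ by a non zero multiple of $e_1\wedge\dots\wedge e_\delta$, and we conclude with remark~\ref{rem:generic}.
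\end{proof}

\section{Freeness of the $\delta$-constant stratum}
\label{sec:main}

\subsection{Statement}

\begin{theorem}
\label{main}
The sequence of $\co_S$-modules
$$0\to\derlog{\delta}\to\Theta^\delta_S\xrightarrow{\ \gamma\ }\co_T\to0$$
is exact. In particular, $\jac\simeq\co_T$ and $X$ is free.
\end{theorem}

Since $T$ is smooth and $\nu$ is finite, $\co_T$ is a Cohen-Macaulay $\co_S$-module. By theorem~\ref{pol} and proposition~\ref{kernel}, only the surjectivity of $\gamma$ remains to be proved. By Nakayama's lemma, it can be checked modulo $\m_S$.

\begin{notation}
We set $A=\co_T/\m_S\co_T$. It is an Artinian local algebra, and we denote its maximal ideal by $\m$. For a vector space $V$ we write $V_A=V\otimes_\C A$. We work with the formal rings
$$R=\C[[x,y]]/(f)\ \subseteq\ \wt{R}=\C[[t]]^r\ \subseteq\ K=\C((t))^r.$$
For $a\in K_A$, we denote by $\Res a\,\dd t\in A$ the sum of the coefficients of $t^{-1}$ in the $r$ components of $a$. The images of $x_T,y_T$ in $\wt{R}_A$ are denoted by $x_A,y_A$. They satisfy $f(x_A,y_A)=0$.
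\end{notation}

\subsection{Preliminary to the proof of theorem~\ref{main}}

\subsubsection{Changes of variable with poles}

Let $\mc{G}=t+K\otimes\m$. For $g\in\mc{G}$ and $a\in K_A$, the substitution $a\circ g$ is defined on each component by Taylor's formula $\sum_ja^{(j)}(g-t)^j/j!$. This sum is finite because $\m$ is nilpotent. In the same way, $\varphi(x_0+\alpha,y_0+\beta)$ is defined for $\varphi\in\C[[x,y]]$ and $\alpha,\beta\in K\otimes\m$. The map $a\mapsto a\circ g$ is an automorphism of the $A$-algebra $K_A$, the chain rule holds, and $\mc{G}$ is a group under composition. Moreover,
\begin{equation}
\label{eq:res}
\Res\,(a\circ g)g'\,\dd t=\Res a\,\dd t.
\end{equation}
Indeed, on each component we can write $a=c/t+b'$ with $c\in A$, and then $(a\circ g)g'$ is the sum of $c/t$ and of the derivative of $c\log(g/t)+b\circ g$.

\begin{lemma}
\label{lem:h}
There exists $h\in\mc{G}$ such that $x_A=x_0\circ h$ and $y_A=y_0\circ h$.
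\end{lemma}

\begin{proof}
Assume that $\alpha=x_A-x_0\circ h$ and $\beta=y_A-y_0\circ h$ belong to $K\otimes\m^e$. This holds for $e=1$ with $h=t$. Since $f$ vanishes at both $(x_A,y_A)$ and $(x_0\circ h,y_0\circ h)$, we have $f_x\alpha+f_y\beta\equiv0$ modulo $\m^{e+1}$. In addition $f_xx_0'+f_yy_0'=0$, and $f_y$ and $x_0'$ are invertible in $K$. Thus
$$(\alpha,\beta)\equiv\frac{\alpha}{x_0'}\,(x_0',y_0')\mod\m^{e+1}.$$
Replacing $h$ by $h+\alpha/x_0'$ increases $e$ by one. The process stops because $\m$ is nilpotent.
\end{proof}

We fix such an element $h$.

\begin{lemma}
\label{lem:g}
We can write $h^{-1}=\rho\circ g$, where $\rho\in t+\wt{R}\otimes\m$ and where the components of $g$ are Laurent polynomials of the form
\begin{equation}
\label{eq:g}
g_i=t+\sum_{j\geqslant1}a_{ij}t^{-j},\qquad a_{ij}\in\m,\quad1\leqslant i\leqslant r.
\end{equation}
The elements $a_{ij}$ generate the ideal $\m$.
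\end{lemma}

\begin{proof}
We start from $\rho=g=t$. If $h^{-1}-\rho\circ g\in K\otimes\m^e$, we add the regular part of this difference to $\rho$ and its polar part to $g$. The new difference belongs to $K\otimes\m^{e+1}$. This gives the decomposition.

Assume that the $a_{ij}$ do not generate $\m$. Then they lie in the kernel of a surjection $A\to\C[\epsilon]/(\epsilon^2)$, which defines a non zero tangent vector to $T$. After this base change, we have $F=f$ and $g=t$, so that $x_A\circ\rho=x_0$ and $y_A\circ\rho=y_0$. The series $\rho=t+(x_0-x_A)/x_0'$ is then convergent and has no pole. It therefore trivializes the induced first order deformation of $\wt{\Gamma}\to\Gamma$, which contradicts theorem~\ref{teissier}~(3).
\end{proof}

\subsubsection{Pl\"ucker coordinates}

\begin{notation}
For a vector space $V$ and $v\in V_A$, we set
$$\coef(v)=\{(\sigma\otimes\mathrm{id})(v)\ ;\ \sigma\in\mathrm{Hom}_\C(V,\C)\}\subseteq A.$$
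It is the vector space spanned over $\C$ by the coordinates of $v$ in any basis of $V$.

For $N\geqslant1$, we set $E=K/t^N\wt{R}$. We consider the power $g_i^j$ as an element of $K_A$ supported on the $i$-th component, and we define
$$v_N=\bigwedge_{i=1}^r\big(g_i^0\wedge g_i^1\wedge\dots\wedge g_i^{N-1}\big)\in\Big(\bigwedge\nolimits^{rN}E\Big)_A.$$
\end{notation}

The next proposition is the main step of the proof. It uses only the form \eqref{eq:g} of $g$ and the fact that the $a_{ij}$ generate $\m$.

\begin{proposition}
\label{span}
For $N$ large enough, $\coef(v_N)=A$.
\end{proposition}

\begin{proof}
For two variables $z,w$, we have
$$G_i(z,w):=\frac{g_i(z)-g_i(w)}{z-w}=1-\sum_{p,q\geqslant1}a_{i,p+q-1}z^{-p}w^{-q}.$$
Since $\m$ is nilpotent, $\log G_i=-\sum_{p,q\geqslant1}b_{ipq}z^{-p}w^{-q}$ is a finite sum. Its coefficients satisfy
\begin{equation}
\label{eq:grunsky}
b_{ipq}=b_{iqp},\qquad b_{ipq}\equiv a_{i,p+q-1}\mod\m^2.
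\end{equation}
We choose $M$ such that $a_{ij}=0$ for $j\geqslant M$ and $b_{ipq}=0$ for $p+q>M$. We take $N\geqslant M$.

We identify $E$ with $(t^{N-1}\C[t^{-1}])^r$. For $j<N$, the Laurent polynomial $g_i^j$ has degree less than $N$, so it is not truncated by this identification. Let us introduce variables $z_{i\alpha}$ for $1\leqslant i\leqslant r$ and $1\leqslant\alpha\leqslant N$. Up to sign, the non zero coordinates of $v_N$ in the monomial basis are the non zero coefficients of the Laurent polynomial
\begin{equation}
\label{eq:vandermonde}
\prod_{i=1}^r\det\big(g_i(z_{i\alpha})^j\big)_{\alpha,j}=\prod_{i=1}^r\prod_{\alpha<\beta}\big(g_i(z_{i\beta})-g_i(z_{i\alpha})\big)=\Delta\cdot\Pi,
\end{equation}
where $\Delta=\prod_i\prod_{\alpha<\beta}(z_{i\beta}-z_{i\alpha})$ and $\Pi=\prod_i\prod_{\alpha<\beta}G_i(z_{i\alpha},z_{i\beta})$.

Since $N\geqslant M$, the power sums $P_{ip}=\sum_\alpha z_{i\alpha}^{-p}$, for $1\leqslant i\leqslant r$ and $1\leqslant p\leqslant M$, are algebraically independent. The symmetry of the $b_{ipq}$ gives
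$$\Pi=\exp(Q+L),\qquad Q=-\frac12\sum_{i,p,q}b_{ipq}P_{ip}P_{iq},\qquad L=\frac12\sum_{i,p,q}b_{ipq}P_{i,p+q}.$$
We give degree one to each $P_{ip}$. Then $Q$ is quadratic, $L$ is linear, and both have coefficients in $\m$.

Assume that a non zero $\C$-linear form $\ell:A\to\C$ vanishes on $\coef(v_N)$. We apply $\ell$ to polynomials coefficient by coefficient. Since $\Delta$ is a non zero polynomial with complex coefficients, \eqref{eq:vandermonde} gives $\ell(\Pi)=0$. By algebraic independence, this equality holds in the polynomial ring in the $P_{ip}$. Let $e\geqslant0$ be the largest integer such that $\ell(\m^e)\neq0$. Then
$$0=\ell(\Pi)=\sum_{j=0}^e\frac{1}{j!}\,\ell\big((Q+L)^j\big).$$
The component of degree $2e$ of this equality is $\ell(Q^e)/e!=0$. Since $\ell(\m^{e+1})=0$, we deduce from \eqref{eq:grunsky} that
\begin{equation}
\label{eq:top}
\ell\Big(\Big(\sum_{i=1}^r\sum_{j=1}^{M-1}a_{ij}Q_{ij}\Big)^e\Big)=0,\qquad\text{where }Q_{ij}=\sum_{\substack{p+q=j+1\\p,q\geqslant1}}P_{ip}P_{iq}.
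\end{equation}
The polynomial $Q_{ij}$ depends only on $P_{i1},\ldots,P_{ij}$, and $\dr Q_{ij}/\dr P_{ij}=2P_{i1}$. Thus the $Q_{ij}$ are algebraically independent. By \eqref{eq:top}, the form $\ell$ vanishes on every monomial of degree $e$ in the $a_{ij}$. By lemma~\ref{lem:g}, these monomials span $\m^e$ modulo $\m^{e+1}$. Therefore $\ell(\m^e)=0$, which is a contradiction.
\end{proof}

\begin{remark}
The ingredients of this computation are classical in other contexts. The $b_{ipq}$ are the Grunsky coefficients of $g_i$. Their use to embed spaces of univalent functions in a Grassmannian is due to Kirillov and Yuriev (see \cite{AN}), and the expansion of \eqref{eq:vandermonde} in power sums is familiar from the study of Coulomb gases (see \cite{JV}). The passage from exterior products to power sums is the boson-fermion correspondence (see \cite{KR}). The last step adapts the usual leading term argument which shows that the vacuum module of the Virasoro algebra embeds in the Fock space.
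\end{remark}

\subsection{End of the proof of theorem~\ref{main}}

It remains to compare $\coef(v_N)$ with the values of $\gamma$. Substitution by $\rho$ is an automorphism of $\wt{R}_A$, so we can set
$$\Lambda=\wt{R}_A\circ h^{-1}=\wt{R}_A\circ g\subseteq K_A,\qquad\mu_a=\lambda_a\circ h^{-1}\in\Lambda.$$
Since $\wt{R}=R+\sum\C\lambda_a$ and $\m$ is nilpotent, the $A$-module $\wt{R}_A$ is generated by the $\lambda_a$ and by the elements $\varphi(x_A,y_A)=\varphi(x_0,y_0)\circ h$ for $\varphi\in\C[[x,y]]$. Substituting $h^{-1}$, we obtain
\begin{equation}
\label{eq:Lambda}
\Lambda=R_A+A\mu_1+\dots+A\mu_\delta.
\end{equation}
We denote by $\mu$ the image of $\mu_1\wedge\dots\wedge\mu_\delta$ in $\big(\bigwedge^\delta(K/R)\big)_A$.

\begin{lemma}
\label{lem:values}
The image of $\gamma$ in $A$ contains $\coef(\mu)$.
\end{lemma}

\begin{proof}
For $\varphi\in R$, we define a linear form on $K$ by
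$$\sigma_\varphi(a)=\Res a\varphi\,\frac{x_0'}{f_y(x_0,y_0)}\,\dd t,$$
and we extend it to $K_A$ by $A$-linearity. The dualizing module of $\Gamma$ is generated by $\dd x/f_y$. By Rosenlicht's description of this module by residues (see \cite[Chapter IV]{Ser}), the $\sigma_\varphi$ are exactly the linear forms on $K$ which vanish on $R$. Thus $\coef(\mu)$ is spanned by the determinants $\det(\sigma_{\psi_b}(\mu_a))$, for $\psi_1,\ldots,\psi_\delta\in R$.

By \eqref{eq:res} and lemma~\ref{lem:h}, we have
\begin{equation}
\label{eq:sigma}
\sigma_\varphi(\mu_a)=\Res\lambda_a\,\varphi(x_A,y_A)\,\frac{x_A'}{f_y(x_A,y_A)}\,\dd t.
\end{equation}
If $\varphi=\alpha f_x+\beta f_y$, the form in \eqref{eq:sigma} is $\lambda_a\big(\beta(x_A,y_A)x_A'-\alpha(x_A,y_A)y_A'\big)\dd t$. It has no pole, so that $\sigma_\varphi(\mu_a)=0$. We may therefore take each $\psi_b$ among $\varphi_1,\ldots,\varphi_m$.

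The Taylor coefficients at $u=0$ of the integrand in \eqref{eq:pairing} are meromorphic on the discs $|t|\leqslant\varepsilon$, with poles only at $t=0$. Thus, for $\varphi=\varphi_j$, the right-hand side of \eqref{eq:sigma} is the class of $\kappa_{\lambda_a}(\dr_{s_j})$ in $A$. The determinants which span $\coef(\mu)$ are then the classes of the elements $\gamma(\dr_{s_{j_1}}\wedge\dots\wedge\dr_{s_{j_\delta}})$.
\end{proof}

\begin{proof}[End of the proof of theorem~\ref{main}]
We choose $N$ as in proposition~\ref{span}, and such that $t^N\wt{R}\subseteq R$. The subspace $W=R/t^N\wt{R}$ of $E$ has dimension $rN-\delta$, and $E/W=K/R$. Let $w$ be the exterior product of a basis of $W$. Multiplication by $w$ is a well defined linear map $\bigwedge^\delta(K/R)\to\bigwedge^{rN}E$, so that $\coef(w\wedge\mu)\subseteq\coef(\mu)$.

By \eqref{eq:Lambda}, the image of $\Lambda$ in $E_A$ is generated over $A$ by $rN$ elements, namely the basis of $W$ and the $\mu_a$. The $rN$ elements $g_i^j$ belong to $\Lambda$. Thus $v_N=c\cdot w\wedge\mu$ for some $c\in A$. Modulo $\m$, the element $v_N$ is the exterior product of the monomial basis of $\wt{R}/t^N\wt{R}$, which is non zero. Hence $c$ is a unit, and proposition~\ref{span} gives
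$$\coef(\mu)\supseteq\coef(w\wedge\mu)=c^{-1}\coef(v_N)=A.$$
By lemma~\ref{lem:values}, the map $\gamma$ is surjective modulo $\m_S$. It is therefore surjective.
\end{proof}

\subsection{Consequences}

\begin{corollary}
\label{cor:conseq}
With notation~\ref{nota:curve}:
\begin{enumerate}
\item the modules $\derlog{\delta}$ and $\Omega^\delta(\log X/C)$ have projective dimension $\delta-1$;
\item we have $\mc{R}_X\simeq\jac\simeq\co_T$, and the minimal free resolution of this $\co_S$-module is self-dual of length $\delta$;
\item the map $\nu:T\to X$ is the Nash modification of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from theorems~\ref{pol} and~\ref{main}. These theorems also give
$$\mc{R}_X\simeq\mathrm{Hom}_{\co_C}(\co_T,\co_C)\simeq\mathrm{Ext}^\delta_{\co_S}(\co_T,\co_S).$$
The last module is the dualizing module of the smooth germ $T$, so it is isomorphic to $\co_T$. Its minimal free resolution is the dual of that of $\co_T$, which proves (2).

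The values of $\gamma$ on the constant $\delta$-vector fields generate $\co_T$ over $\co_S$. One of them, say $\gamma(\theta_0)$, is a unit. By the proof of proposition~\ref{kernel}, these values define a map from $T$ to the Grassmannian which extends the Gauss map of $X$. Its affine Pl\"ucker coordinates $\gamma(\theta)/\gamma(\theta_0)$ again generate $\co_T$ over $\co_S$. Thus the map from $T$ to the product of $S$ and the Grassmannian is a closed embedding. Its image is the closure of the graph of the Gauss map, which proves (3).
\end{proof}

\begin{remark}
\label{rem:versal}
These results extend to a product $X_1\times\dots\times X_e\times(\C^d,0)$ of $\delta$-constant strata and of a smooth germ. Indeed, the proof of proposition~\ref{kernel} applies to $\gamma_1\wedge\dots\wedge\gamma_e$. Modulo the maximal ideal of the base, the values of this map span $A_1\otimes\dots\otimes A_e$, so it is surjective. In particular, the results hold for any versal deformation.
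\end{remark}

\begin{corollary}
Let $\mc{L}$ be a line bundle on a smooth projective surface, and let $\Gamma\in|\mc{L}|$ be a singular reduced curve. Assume that $H^0(\mc{L})$ surjects onto the direct sum of the Tjurina algebras of $\Gamma$. Then the Severi variety of the curves of $|\mc{L}|$ which have the same total delta invariant as $\Gamma$ is free at $\Gamma$.
\end{corollary}

\begin{proof}
The germ of $|\mc{L}|$ at $\Gamma$ maps submersively to the product of the semiuniversal bases of the singular points. The Severi variety is the preimage of the product of the $\delta$-constant strata, so remark~\ref{rem:versal} applies.
\end{proof}

For irreducible quasi-homogeneous curves, we can give the Betti numbers. The algebra $B$ in the following proof comes from \cite{FGS}. We include its identification with $A$ for completeness.

\begin{corollary}
\label{betti}
Let $p,q\geqslant2$ be coprime and $f=x^q-y^p$, so that $m=2\delta=(p-1)(q-1)$. The Betti numbers of the $\co_S$-modules $\jac$ and $\mc{R}_X$ are
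$$b_j=\frac{1}{p+q}\binom{p+q}{p}\binom{\delta}{j},\qquad0\leqslant j\leqslant\delta.$$
\end{corollary}

\begin{proof}
We take $(x_0,y_0)=(t^p,t^q)$. Let $\xi=t^p+\sum_{i=2}^p\xi_it^{p-i}$ and $\eta=t^q+\sum_{i=2}^q\eta_it^{q-i}$, and let $B$ be the quotient of $\C[\xi_2,\ldots,\xi_p,\eta_2,\ldots,\eta_q]$ by the coefficients of $q\xi'\eta-p\xi\eta'$. These equations are equivalent to $\xi^q=\eta^p$, as one sees by differentiating the series $\xi^q/\eta^p$ in $t^{-1}$. Their only complex solution is $(t^p,t^q)$. There are $p+q-2$ variables and $p+q-2$ equations. If $\xi_i$ and $\eta_i$ have weight $i$, the equations have weights $2,\ldots,p+q-1$. Thus $B$ is a local complete intersection of length $(p+q-1)!/(p!\,q!)$. We denote its maximal ideal by $\n$.

We first construct a surjection $B\to A$. If $\lambda\in\wt{R}\otimes\m^e$, then $\lambda\circ g\equiv\lambda$ modulo $\m^{e+1}$. It follows that $\Lambda\cap t^{-1}A[t^{-1}]=0$. Since $t^p,t^q\in\Lambda$, subtracting successive powers of $g$ gives $t^p=\xi(g)$ and $t^q=\eta(g)$, for polynomials $\xi,\eta$ over $A$ of the above form. They satisfy $\xi^q=\eta^p$. The equation $\xi(g)=t^p$ expresses the coefficients of $g$ recursively as polynomials in the $\xi_i$. By lemma~\ref{lem:g}, the resulting map $B\to A$ is surjective.

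Conversely, $(\xi,\eta)$ defines over $B$ a deformation of $\wt{\Gamma}\to\Gamma$ in which $\Gamma$ is constant. It is induced by a map $\psi:\co_T\to B$. Derivations of $\co_\Gamma$ extend to $\co_{\wt{\Gamma}}$, so a tangent vector $(\dot\xi,\dot\eta)$ which gives a trivial deformation is a holomorphic multiple of $(pt^{p-1},qt^{q-1})$. It is then zero for degree reasons. Thus $\psi$ is surjective.

Let us show that $\psi(\m_S)=0$. Assume that $\psi(s_j)\in\n^e$ for all $j$, with $e\geqslant1$. Modulo $\n^e$, a trivialization of the deformation $f+\sum\psi(s_j)\varphi_j$ is an automorphism of $\co_\Gamma\otimes B/\n^e$. It is the exponential of a nilpotent derivation, so it lifts to $B$. We may therefore assume that the trivialization is the identity modulo $\n^e$. Then $\sum\psi(s_j)\varphi_j\in(f,f_x,f_y)\otimes\n^e$ modulo $\n^{e+1}$, so that $\psi(s_j)\in\n^{e+1}$. By induction $\psi$ factors through $A$, and $A\simeq B$.

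Therefore $\m_S\co_T$ is a complete intersection ideal in the regular ring $\co_T$ of dimension $\delta$. After an invertible change of generators over $\co_T$, the sequence $(s_1,\ldots,s_{2\delta})$ consists of a regular sequence followed by $\delta$ zeros. Its Koszul homology is $\mathrm{Tor}_j^{\co_S}(\co_T,\C)\simeq A\otimes\bigwedge^j\C^\delta$, which gives the formula.
\end{proof}

\section{A Saito criterion and further families of free singularities}
\label{sec:criterion}

\subsection{The criterion}

We return to an arbitrary reduced subspace $X\subseteq S$ of pure dimension $n$ and codimension $k=m-n\geqslant1$.

\begin{theorem}
\label{criterion}
Let $\theta_0,\ldots,\theta_n\in\Theta_S$ be tangent to $X$, and let $I$ be the ideal of maximal minors of their coefficient matrix. The following statements are equivalent:
\begin{enumerate}
\item the zero set of $I$ is $X$, and $I$ is radical at a general point of each component of $X$,
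\item $I=\mc{I}_X$,
\item $\derlog{k}=\sum_{i=0}^n\theta_i\wedge\Theta^{k-1}_S$.
\end{enumerate}
If they hold, then $X$ is Cohen-Macaulay and free. With $U=\co_S^{n+1}$, a free resolution of $\jac$ is then
\begin{equation}
\label{eq:koszul}
0\to\Sym^kU\to\Sym^{k-1}U\otimes\Theta_S\to\dots\to U\otimes\Theta^{k-1}_S\to\Theta^k_S.
\end{equation}
\end{theorem}

The differential of \eqref{eq:koszul} is $P\otimes\zeta\mapsto\sum_i\frac{\dr P}{\dr e_i}\otimes\theta_i\wedge\zeta$, where $(e_i)$ is the basis of $U$. This complex belongs to the Eagon-Northcott family (see \cite[\S A2.6]{Eis}).

\begin{proof}
We set $M=\Theta_S/\sum\co_S\theta_i$. The cokernel of the last map of \eqref{eq:koszul} is $\bigwedge^kM$. Since the $\theta_i$ are tangent to $X$, there is a natural surjection $\pi:\bigwedge^kM\to\jac$. We distinguish three cases, according to the rank of the $\theta_i$ at a point.
\begin{itemize}
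\item If the rank is $n+1$, then $M$ is free of rank $k-1$ near this point. The complex \eqref{eq:koszul} resolves $\bigwedge^kM=0$ there, so it is exact.
\item If the rank is $n$, then locally $M$ is the quotient of $\co_S^k$ by one vector, whose entries generate $I$. Thus $\bigwedge^kM\simeq\co_S/I$.
\item If the rank is less than $n$, then $I$ is contained in the square of the maximal ideal of the point, and $\bigwedge^kM$ is not cyclic.
\end{itemize}
In particular, the support of $\bigwedge^kM$ is the zero set of $I$.

Let us assume (1). The complex \eqref{eq:koszul} has length $k$ and is exact outside a set of codimension $k$. By the acyclicity lemma (see \cite[\S 20.3]{Eis}), it is a resolution of $\bigwedge^kM$. This module is therefore Cohen-Macaulay of dimension $n$. At a general point of a component of $X$ we are in the second case, so $\pi$ is an isomorphism there. Since $\bigwedge^kM$ has no embedded prime, $\pi$ is injective. This proves (3) and the freeness of $X$. In addition, $I$ has the generic codimension for an ideal of maximal minors. Thus $\co_S/I$ is Cohen-Macaulay by \cite[Theorem 18.18]{Eis}. It is generically reduced, so it is reduced, which proves (2).

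The implication (2) $\Rightarrow$ (1) is clear. If (3) holds, then $\bigwedge^kM\simeq\jac$ has support $X$, and it is isomorphic to $\co_X$ at the smooth points of $X$. These points fall under the second case, which gives (1).
\end{proof}

\subsection{Singular loci of discriminants}

\begin{proposition}
\label{discriminant}
Let $D$ be the discriminant of a versal deformation of an isolated hypersurface singularity which is not of type $A_1$. Then $X=\mathrm{Sing}(D)$, with its reduced structure, is free of codimension two.
\end{proposition}

\begin{proof}
We may assume that the deformation is semiuniversal, with base $S$ of dimension $m\geqslant2$. The critical space $\Sigma$ is smooth and normalizes $D$. There is an exact sequence
$$0\to\mathrm{Der}(-\log D)\to\Theta_S\to\co_\Sigma\to0$$
whose first term is free (see \cite{Sai80}, \cite{Tei77}). Since $\mathrm{Ext}^1_{\co_S}(\co_\Sigma,\co_S)\simeq\co_\Sigma$, its dual is another presentation
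$$0\to\Omega^1_S\to\mathrm{Der}(-\log D)^*\to\co_\Sigma\to0.$$
We choose a basis $\theta_0,\ldots,\theta_{m-1}$ of $\mathrm{Der}(-\log D)$ such that the last element of the dual basis maps to $1\in\co_\Sigma$.

By \cite[Theorem 3.4]{MP}, the submaximal minors of such a presentation of the algebra $\co_\Sigma$ generate the same ideal as the maximal minors of the matrix obtained by deleting the row of the generator $1$. Thus the ideal $I$ of maximal minors of $\theta_0,\ldots,\theta_{m-2}$ is the first Fitting ideal of $\co_\Sigma$. Its zero set is the locus where $\Sigma\to D$ is not an isomorphism, which is $X$. This set has codimension at least two and is determinantal, so it has pure codimension two.

Over a general point of a component of $X$, the fibre has either two nodes or one singularity of type $A_2$, since the other configurations occur in codimension at least three. Near such a point, $D$ is the product of a smooth germ with $\{ab=0\}$ or with $\{4a^3+27b^2=0\}$. In both cases, the entries of the $2\times2$ Saito matrix generate $(a,b)$, so that $I=(a,b)$. The $\theta_i$ are tangent to $\mathrm{Sing}(D)$, and theorem~\ref{criterion} applies.
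\end{proof}

\subsection{Reflection arrangements}

\begin{notation}
For a central hyperplane arrangement $\mc{A}$ in $\C^\ell$, we denote by $X_n(\mc{A})$ the union of its flats of dimension $n$.
\end{notation}

\begin{proposition}
Let $r\geqslant1$, and let $\mc{A}$ be defined by $x_1\cdots x_\ell\prod_{i<j}(x_i^r-x_j^r)$. Then $X_n(\mc{A})$ is free for all $0\leqslant n<\ell$.
\end{proposition}

The cases $r=1$ and $r=2$ are the Coxeter arrangements of types $A_\ell$ and $B_\ell$.

\begin{proof}
A point belongs to $X_n(\mc{A})$ if and only if the $x_i^r$ take at most $n$ distinct non zero values. The vector fields $\theta_j=\sum_ix_i^{jr+1}\dr_{x_i}$, for $0\leqslant j\leqslant n$, are tangent to all the flats. Up to sign, their maximal minors are
$$\prod_{i\in J}x_i\prod_{\substack{i<j\\i,j\in J}}(x_i^r-x_j^r),\qquad|J|=n+1,$$
so their common zero set is $X_n(\mc{A})$. At a general point of a component, we may assume that $x_1^r,\ldots,x_n^r$ are distinct and non zero. For $i>n$, the minor given by $J=\{1,\ldots,n,i\}$ is then a unit times $x_i$, or a unit times $x_i-\zeta x_j$ with $j\leqslant n$ and $\zeta^r=1$. These linear forms generate the ideal of the component, and theorem~\ref{criterion} applies.
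\end{proof}

For Coxeter arrangements, the minors in the next proof also appear in the rank condition studied in \cite{GMS}.

\begin{proposition}
Let $\mc{A}$ be the arrangement of an irreducible finite Coxeter group of rank $\ell\geqslant2$. Then its singular locus $X_{\ell-2}(\mc{A})$ is free.
\end{proposition}

\begin{proof}
Let $p_1,\ldots,p_\ell$ be basic invariants ordered by degree, and let $h=\deg p_\ell$ be the Coxeter number. Their gradients $\theta_1,\ldots,\theta_\ell$ are tangent to the flats, and they are independent outside the hyperplanes. Let $I$ be the ideal of maximal minors of $\theta_1,\ldots,\theta_{\ell-1}$.

Let $H\in\mc{A}$. The discriminant is monic in $p_\ell$ by \cite[\S 3]{Sai93}, so the map $(p_1,\ldots,p_{\ell-1})$ is finite on $H$. Thus the determinant of $\theta_1,\ldots,\theta_{\ell-1}$, seen as vector fields on $H$, is non zero. It is divisible by the reduced equation of the restricted arrangement $\mc{A}^H$. Its degree is $|\mc{A}|-h+1$, which equals $|\mc{A}^H|$ by \cite{OST}. It is therefore a reduced equation of $\mc{A}^H$. In particular, the zero set of $I$ is $X_{\ell-2}(\mc{A})$.

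Let us consider a general point of a flat $Y=\{u=v=0\}$ of codimension two, with linear coordinates $(u,v,z_1,\ldots,z_{\ell-2})$. On each $H\supseteq Y$ the above determinant vanishes to order one along $Y$, so our vector fields span the tangent space of $Y$ at this point. After a local change of generators, they take the form
$$\dr_{z_j}+a_j\dr_u+b_j\dr_v\quad(1\leqslant j\leqslant\ell-2),\qquad\theta=a\dr_u+b\dr_v,$$
and $I=(a,b)\subseteq(u,v)$. The field $\theta$ is tangent to each $H\supseteq Y$, and its restriction to $H$ vanishes to order exactly one along $Y$. Thus its linear part in $(u,v)$ has at least two distinct eigenlines with non zero eigenvalues, and it is invertible. Hence $I=(u,v)$, and theorem~\ref{criterion} applies.
\end{proof}

\subsection{Examples and remarks}

The previous propositions do not extend to all free divisors.

\begin{example}
Let $\mc{A}$ be the arrangement in $\C^4$ defined by $z\prod_{i=1}^3x_i(x_i-z)$. It is free, a basis of logarithmic vector fields being given by the Euler field $\chi$ and the $x_i(x_i-z)\dr_{x_i}$. Its singular locus $X$ consists of the three planes $\{z=x_i=0\}$ and of the twelve planes $\{x_i=\epsilon z,\ x_j=\epsilon'z\}$, with $i<j$ and $\epsilon,\epsilon'\in\{0,1\}$. Let us show that $X$ is not free.

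By remark~\ref{rem:generic}, $\jac$ is isomorphic to the image $J$ of $\Omega^2_S$ in $P=\bigoplus_Y\Omega^2_Y$, where $Y$ runs over the fifteen planes. Let $\omega\in P$ be equal to $z\,\dd z\wedge\dd x_3$ on $\{x_1=x_2=0\}$ and to zero on the other planes. We have $x_1\omega=x_2\omega=0$. The elements $z\omega$ and $x_3(x_3-z)\omega$ are the images of
$$(x_1-z)(x_2-z)\,\dd z\wedge\dd x_3\qquad\text{and}\qquad x_3(x_3-z)(x_1-z)\,\dd(x_2-z)\wedge\dd x_3.$$
Thus the class of $\omega$ in $P/J$ is annihilated by a power of $\m_S$.

Assume that $\omega\in J$. Then $\omega$ is the image of a $2$-form with linear coefficients. The contraction of this form with $\chi$ is $a_0\dd z+\sum a_k\dd x_k$, where the $a_k$ are quadratic forms such that $za_0+\sum x_ka_k=0$. For $\{i,j,k\}=\{1,2,3\}$, let $c_k$ be the coefficient of $x_ix_j$ in $a_k$. The coefficient of $x_1x_2x_3$ in the previous relation gives $c_1+c_2+c_3=0$.

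On the other hand, $c_k$ is the alternating sum of the values of $a_k$ at the four points $z=1$, $x_k=0$, $x_i,x_j\in\{0,1\}$. These twelve values are prescribed by $\omega$. They are all zero, except that $a_3=1$ at $x_1=x_2=0$. Thus $c_1=c_2=0$ and $c_3=1$, which is a contradiction.

Therefore $P/J$ has depth zero. Since $P$ has depth two, $J$ has depth one, and $X$ is not free.
\end{example}

\begin{remark}
For $k\geqslant2$, the existence of vector fields as in theorem~\ref{criterion} is not necessary for freeness. Indeed, all equidimensional unions of coordinate subspaces are free by \cite[Corollary 5.5]{Pol}, and some of them are not Cohen-Macaulay. The proof of theorem~\ref{main} does not use this criterion.
\end{remark}

\begin{remark}
Let $k<\delta$, and let us consider the closure of the set of fibres with $k$ nodes in a versal deformation of a plane curve singularity. By openness of versality and remark~\ref{rem:versal}, it is free at every point whose fibre has total delta invariant exactly $k$. For $k\geqslant2$, we do not know whether it is always free at the other points.
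\end{remark}

\begin{thebibliography}{GMS12}

\bibitem[AN08]{AN} H.~Airault and Yu.~A.~Neretin, \emph{On the action of Virasoro algebra on the space of univalent functions}, Bull. Sci. Math. 132 (2008); arXiv:0704.2149.

\bibitem[CMS17]{CMS} P.~Cadman, D.~Mond and D.~van Straten, \emph{Logarithmic vector fields and the Severi strata in the discriminant}, in Singularities in Geometry, Topology, Foliations and Dynamics, Birkh\"auser, 2017.

\bibitem[DH88]{DH} S.~Diaz and J.~Harris, \emph{Ideals associated to deformations of singular plane curves}, Trans. Amer. Math. Soc. 309 (1988), 433--468.

\bibitem[Eis95]{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[EP20]{EP} R.~Epure and D.~Pol, \emph{On constructions of free singularities}, arXiv:2003.05183.

\bibitem[FGS99]{FGS} B.~Fantechi, L.~G\"ottsche and D.~van Straten, \emph{Euler number of the compactified Jacobian and multiplicity of rational curves}, J. Algebraic Geom. 8 (1999), 115--133.

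\bibitem[FJV24]{FJV} D.~Faenzi, M.~Jardim and J.~Vall\`es, \emph{Saito criterion and its avatars}, arXiv:2402.08305.

\bibitem[GLS07]{GLS} G.-M.~Greuel, C.~Lossen and E.~Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem[GMS12]{GMS} M.~Granger, D.~Mond and M.~Schulze, \emph{Partial normalizations of Coxeter arrangements and discriminants}, Mosc. Math. J. 12 (2012); arXiv:1108.0718.

\bibitem[Gre17]{Gre} G.-M.~Greuel, \emph{Equisingular and equinormalizable deformations of isolated non-normal singularities}, arXiv:1702.05505.

\bibitem[GS12]{GS} M.~Granger and M.~Schulze, \emph{Dual logarithmic residues and free complete intersections}, preprint hal-00656220v2, 2012.

\bibitem[JV23]{JV} K.~Johansson and F.~Viklund, \emph{Coulomb gas and the Grunsky operator on a Jordan domain with corners}, arXiv:2309.00308.

\bibitem[KR87]{KR} V.~G.~Kac and A.~K.~Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.

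\bibitem[MP89]{MP} D.~Mond and R.~Pellikaan, \emph{Fitting ideals and multiple points of analytic mappings}, Lecture Notes in Math. 1414, Springer, 1989, 107--161.

\bibitem[OST87]{OST} P.~Orlik, L.~Solomon and H.~Terao, \emph{On Coxeter arrangements and the Coxeter number}, Adv. Stud. Pure Math. 8 (1987), 461--477.

\bibitem[Pik13]{Pike} B.~Pike, \emph{On Fitting ideals of logarithmic vector fields and Saito's criterion}, arXiv:1309.3769.

\bibitem[Pol15]{Pol} D.~Pol, \emph{Characterizations of freeness for equidimensional subspaces}, arXiv:1512.06778.

\bibitem[Sai80]{Sai80} K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem[Sai93]{Sai93} K.~Saito, \emph{On a linear structure of the quotient variety by a finite reflexion group}, Publ. Res. Inst. Math. Sci. 29 (1993), 535--579.

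\bibitem[Ser88]{Ser} J.-P.~Serre, \emph{Algebraic groups and class fields}, Springer, 1988.

\bibitem[ST17]{ST} M.~Schulze and L.~Tozzo, \emph{A residual duality over Gorenstein rings with application to logarithmic differential forms}, arXiv:1712.08803.

\bibitem[Tei77]{Tei77} B.~Teissier, \emph{The hunting of invariants in the geometry of discriminants}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 565--678.

\bibitem[Tei80]{Tei80} B.~Teissier, \emph{R\'esolution simultan\'ee I, II}, in S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980.

\end{thebibliography}

\end{document}
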